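# A short proof that supercritical free-field level sets on expanders have one giant cluster and logarithmic remaining clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goswami and Pal proved that on a bounded-degree expander, the metric-graph level set of the zero-average Gaussian free field at a negative level has a giant cluster, while all other clusters have at most logarithmic size. We give a short, self-contained proof. Its only estimate says that a large union of sign clusters, grown from a fixed set of vertices, carries almost exactly the total mass of the field. The estimate comes from comparing finite-dimensional Gaussian integrals. Two disjoint sets cannot both carry the total mass if their union also does, and the theorem follows. The proof also removes the degree bound and improves the error probability.

## 1. Introduction

### The model

Let $G=(V,E)$ be a finite, simple, connected graph with $n\ge2$ vertices and degrees $d_x$. For $f\in\mathbb R^V$ put

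$$
\mathcal E(f)=\sum_{xy\in E}(f_x-f_y)^2,\qquad m(f)=\sum_{x\in V}\pi_xf_x,\qquad \pi_x=\frac{d_x}{2|E|}.
$$

The normalized spectral gap of $G$ is at least $\lambda$ exactly when

$$
\mathcal E(f)\ge\lambda\sum_{x\in V}d_x\,(f_x-m(f))^2\qquad\text{for all }f\in\mathbb R^V. \tag{1}
$$

The *zero-average Gaussian free field* $\varphi$ has density proportional to $e^{-\mathcal E/2}$ on the hyperplane $\{m=0\}$. Given $\varphi$ and a level $h\in\mathbb R$, keep each edge $xy$ independently with probability

$$
1-\exp\{-2(\varphi_x-h)_+(\varphi_y-h)_+\}.
$$

Call the resulting spanning subgraph $G^{\ge h}$. Let $\mathscr C_{\max}$ and $\mathscr C_{\sec}$ be its largest and second largest clusters, with $|\mathscr C_{\sec}|=0$ if there is only one cluster.

### Previous results

The best known result is the following.

**Theorem A** (Goswami–Pal [8, Theorem 1.1]). *Let $D\ge3$, $\lambda>0$ and $h<0$. There are $c,C\in(0,\infty)$, depending only on $h,D,\lambda$, such that every $G$ with maximum degree at most $D$ and spectral gap at least $\lambda$ satisfies*

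$$
\mathbb P\big[\,|\mathscr C_{\max}|<cn\ \text{ or }\ |\mathscr C_{\sec}|>C\log n\,\big]\le Cn^{-1/15}.
$$

For the related vertex level sets, Černý [3] proved existence and uniqueness of the giant on locally tree-like regular expanders. Conchon-Kerjan [4] obtained a logarithmic second cluster on random regular graphs. For Bernoulli percolation on bounded-degree expanders the giant is unique [2], but the second cluster can have polynomial size [9].

To our knowledge, the proof in [8] is the only existing proof of Theorem A. It has three parts.

1. The existence of a giant is imported from [7].
2. Clusters of intermediate size are excluded with the machinery of [7]: a continuous exploration of the metric graph, the zero-average capacity, the Dirichlet martingale and its Brownian time change.
3. Clusters of linear size are merged by sprinkling. This uses a decomposition of the field, Menger's theorem, and bounds on the number of edges that change between nearby levels.

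### What is new

We replace all three parts by one inequality, Proposition 3, and obtain a stronger statement.

**Theorem 1.** *Let $\lambda>0$ and $h<0$, and put $\gamma=\min\{\lambda h^2/18,\,1\}$. Every $G$ with spectral gap at least $\lambda$, whatever its degrees, satisfies*

$$
\mathbb P\big[\,|\mathscr C_{\sec}|\ge k\,\big]\le 3n^2e^{-\gamma k}\qquad\text{for all real }k>1, \tag{2}
$$

$$
\mathbb P\big[\,|\mathscr C_{\max}|<\gamma n/24\,\big]\le 8n\,e^{-\gamma^2n/48}. \tag{3}
$$

To deduce Theorem A, fix $p>0$ and take $k=(p+2)\gamma^{-1}\log n$ in (2). The two right-hand sides then sum to at most $C(p,\gamma)\,n^{-p}$. So Theorem A holds with constants independent of $D$, and with any $p$ in place of $1/15$.

The proof starts from the definitions above and uses no result from [7], [8] or elsewhere in the literature on free fields or percolation. It needs no metric graph, martingale, potential theory or sprinkling.

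### Sources of ideas

Sign clusters and their symmetry under sign changes are due to Lupu [10]. The discrete, Edwards–Sokal form used here appears in Lupu–Werner [11] and in [6]. Drewitz, Prévost and Rodriguez [5] compared the laws of a cluster at two levels on transient graphs, and inequality (9) below is in that spirit. The one-line bound (7) plays the role of the capacity bound of [7, Proposition 3.5]. The random test set in Section 4 is a variant of the ghost field of [1].

## 2. A Gaussian integral

We integrate over a hyperplane $\{m=t\}$ as follows. Fix a vertex $z$, use Lebesgue measure in the other coordinates, and let the constraint determine the $z$-coordinate. If there are no other coordinates, the integral is the value of the integrand. Translations between parallel hyperplanes preserve these measures.

For $T\subset V$, we identify $\mathbb R^T$ with the functions on $V$ that vanish outside $T$.

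**Lemma 2.** *Let $\varnothing\ne T\subset V$ and $\kappa\ge0$. Let $Q$ be a positive definite quadratic form on $\mathbb R^T$ with $Q(v)\ge\kappa\,m(v)^2$ for all $v$. Let $b_y\ge0$ for $y\in T$, and put*

$$
g(t)=\int_{\{v\in\mathbb R^T:\ m(v)=t\}}\exp\Big(-\tfrac12Q(v)-\sum_{y\in T}b_y|v_y|\Big)\,dv .
$$

*Then $g(t)\le e^{-\kappa(t^2-s^2)/2}\,g(s)$ whenever $|s|\le|t|$.*

*Proof.* Suppose first that all $b_y$ vanish. Let $w$ minimize $Q$ on $\{m=1\}$. Then $Q(tw+v)=t^2Q(w)+Q(v)$ whenever $m(v)=0$. Hence $g(t)=e^{-Q(w)t^2/2}g(0)$, and the claim follows from $Q(w)\ge\kappa$.

In general, we use the classical identity

$$
e^{-|r|}=\mathbb E\big[e^{-r^2/(2N^2)}\big],\qquad N\text{ standard normal}.
$$

(The right side is $I(r)=\sqrt{2/\pi}\int_0^\infty e^{-x^2/2-r^2/(2x^2)}\,dx$. We have $I(0)=1$, and the substitution $x\mapsto r/x$ gives $I'(r)=-I(r)$ for $r>0$.)

Take independent standard normal variables $N_y$. By the identity, the integrand defining $g$ is the expectation of $e^{-Q_N(v)/2}$, where

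$$
Q_N(v)=Q(v)+\sum_{y\in T}\frac{b_y^2v_y^2}{N_y^2}\ \ge\ Q(v).
$$

Apply the first case to $Q_N$ and take expectations. ∎

## 3. Large sign clusters carry the whole mass

For $a\in\mathbb R$, define a probability measure $\mathbb P_a$ as follows. Let $\psi=\varphi+a$. Given $\psi$, declare each edge $xy$ independently *closed* with probability

$$
e^{-2(\psi_x\psi_y)_+},
$$

and *open* otherwise. The components of the graph of open edges, including isolated vertices, are the *sign clusters*. The sign of $\psi$ is constant on each of them.

When $a=-h$, deleting the open edges on which $\psi$ is negative leaves a graph with the law of $G^{\ge h}$. In this coupling,

$$
\text{the clusters of }G^{\ge h}\text{ are the positive sign clusters and the singletons }\{x\}\text{ with }\psi_x\le0. \tag{4}
$$

Adding a constant does not change $\mathcal E$. So under $\mathbb P_a$ the field $\psi$ has density $Z^{-1}e^{-\mathcal E/2}$ on $\{m=a\}$, where **$Z$ does not depend on $a$**.

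For $A\subset V$, let $K(A)$ be the union of the sign clusters that meet $A$. In particular $A\subset K(A)$. Define the (signed) *mass* of a set $S\subset V$ by

$$
M(S)=\sum_{x\in S}\pi_x\psi_x .
$$

The total mass is $M(V)=a$.

**Proposition 3.** *Assume (1). For all $a\in\mathbb R$, all nonempty $A\subset V$ and all $k,\varepsilon>0$,*

$$
\mathbb P_a\big[\,|K(A)|\ge k,\ \ |M(K(A))-a|\ge\varepsilon\,\big]\le2e^{-\lambda k\varepsilon^2/2}.
$$

The idea is that across a closed boundary, the field outside $K(A)$ interacts with the field inside only through absolute values. By Lemma 2, the outside therefore prefers to have mass zero.

*Proof.* Fix $S$ with $A\subset S\subsetneq V$, and put $T=V\setminus S$. In all hyperplane integrals we use the same vertex $z\in T$. Write $\psi=u+v$ with $u\in\mathbb R^S$ and $v\in\mathbb R^T$. Let $\partial S$ be the set of edges $xy$ with $x\in S$ and $y\in T$.

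*Step 1: the weight of the event $K(A)=S$.* This event occurs exactly when both of the following hold:

- every vertex of $S$ is joined to $A$ by an open path inside $S$;
- every edge of $\partial S$ is closed.

Given $\psi$, these two conditions are independent, and the probability of the first is a function $\theta(u)$ of $u$ alone. We have

$$
\mathcal E(u+v)=\mathcal E(u)+\mathcal E(v)-2\sum_{xy\in\partial S}u_xv_y .
$$

Since $r-2r_+=-|r|$ for every real $r$, it follows that

$$
e^{-\mathcal E(\psi)/2}\;\mathbb P_a[K(A)=S\mid\psi]
=\theta(u)\,e^{-\mathcal E(u)/2}\cdot\exp\Big(-\tfrac12\mathcal E(v)-\sum_{xy\in\partial S}|u_x|\,|v_y|\Big). \tag{5}
$$

Put $W(u)=Z^{-1}\theta(u)e^{-\mathcal E(u)/2}$. Let $g_u(t)$ be the integral of the last exponential in (5) over $\{v\in\mathbb R^T: m(v)=t\}$. Neither $W$ nor $g_u$ depends on $a$. The constraint $m(\psi)=a$ reads $m(v)=a-m(u)$, so for every $a\in\mathbb R$,

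$$
\mathbb P_a\big[K(A)=S,\ \psi|_S\in du\big]=W(u)\,g_u\big(a-m(u)\big)\,du . \tag{6}
$$

*Step 2: changing $a$.* Every $v\in\mathbb R^T$ vanishes on $S$. Keeping only the terms $x\in S$ in (1) gives

$$
\mathcal E(v)\ge\lambda|S|\,m(v)^2. \tag{7}
$$

Also, $\mathcal E$ is positive definite on $\mathbb R^T$, because $G$ is connected and $S\neq\varnothing$. Thus Lemma 2 applies to $g_u$, with $\kappa=\lambda|S|$ and $b_y=\sum_{x\in S,\,x\sim y}|u_x|$.

If $|t|\ge\varepsilon$, moving $t$ a distance $\varepsilon$ towards $0$ decreases $t^2$ by at least $\varepsilon^2$. Hence

$$
g_u(t)\le e^{-\lambda|S|\varepsilon^2/2}\big(g_u(t-\varepsilon)+g_u(t+\varepsilon)\big)\qquad\text{for }|t|\ge\varepsilon. \tag{8}
$$

Take $t=a-m(u)=a-M(S)$ in (8), multiply by $W(u)$, and integrate over those $u$ for which $|t|\ge\varepsilon$. Using (6) at $a$, $a-\varepsilon$ and $a+\varepsilon$, we obtain

$$
\mathbb P_a\big[K(A)=S,\ |M(S)-a|\ge\varepsilon\big]
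\le e^{-\lambda|S|\varepsilon^2/2}\Big(\mathbb P_{a-\varepsilon}[K(A)=S]+\mathbb P_{a+\varepsilon}[K(A)=S]\Big). \tag{9}
$$

*Step 3: summing over $S$.* Sum (9) over all $S$ with $A\subset S\subsetneq V$ and $|S|\ge k$. The events $\{K(A)=S\}$ are disjoint, so the probabilities on the right add up to at most $2$. The remaining case $K(A)=V$ contributes nothing, since $M(V)=a$. ∎

## 4. Proof of Theorem 1

Let $a=-h>0$, write $\mathbb P=\mathbb P_a$, and let $k>1$. Call a nonempty set $A\subset V$ *bad* if

$$
|K(A)|\ge k\qquad\text{and}\qquad M(K(A))\notin\big(\tfrac23a,\tfrac43a\big).
$$

By Proposition 3 with $\varepsilon=a/3$, each fixed $A$ is bad with probability at most $2e^{-\gamma k}$.

Suppose that $K(A)$ and $K(B)$ are disjoint and each has at least $k$ vertices. Then

$$
M(K(A\cup B))=M(K(A))+M(K(B)).
$$

These three numbers cannot all lie in $(\frac23a,\frac43a)$, so one of $A$, $B$ and $A\cup B$ is bad. Therefore, for all fixed nonempty $A,B\subset V$,

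$$
\mathbb P\big[\,K(A)\cap K(B)=\varnothing,\ \ |K(A)|\ge k,\ \ |K(B)|\ge k\,\big]\le6e^{-\gamma k}. \tag{10}
$$

**The second largest cluster.** If $|\mathscr C_{\sec}|\ge k>1$, then by (4) there are two distinct sign clusters with at least $k$ vertices each. Apply (10) with $A=\{x\}$ and $B=\{y\}$, and sum over the $\binom n2$ pairs of vertices. This proves (2).

**The largest cluster.** We may assume $\gamma n/24>1$, since otherwise the event in (3) is empty. Put $k=\lceil\gamma n/24\rceil$, so that $2\le k\le\gamma n/12\le n/12$.

Fix a nonempty $A\subset V$. Let $B$ be a uniformly random $k$-element subset of $V$, independent of everything else. Given a configuration with $k\le|K(A)|\le2k$, the set $B$ misses $K(A)$ with probability at least

$$
\prod_{i=0}^{k-1}\frac{n-2k-i}{n-i}\ \ge\ \Big(1-\frac{3k}n\Big)^k\ \ge\ e^{-6k^2/n}\ \ge\ e^{-\gamma k/2}.
$$

Here we used $1-s\ge e^{-2s}$ for $0\le s\le\frac12$. If $B$ misses $K(A)$, then $K(B)$ is disjoint from $K(A)$ and has at least $k$ vertices, so the event in (10) occurs. Averaging (10) over $B$ therefore gives

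$$
\mathbb P\big[\,k\le|K(A)|\le2k\,\big]\le6e^{-\gamma k/2}. \tag{11}
$$

Fix an ordering $x_1,\dots,x_n$ of $V$, and put $A_j=\{x_1,\dots,x_j\}$. If $|\mathscr C_{\max}|<k$, there are two cases.

- *Some sign cluster has at least $k$ vertices.* By (4) it is not positive, so its mass is at most $0$. Hence some singleton $\{x\}$ is bad. This has probability at most $2ne^{-\gamma k}$.
- *Every sign cluster has fewer than $k$ vertices.* Then $|K(A_j)|$ starts below $k$ and grows to $n$ in steps smaller than $k$. So it lies in $[k,2k]$ for some $j$. By (11), this has probability at most $6ne^{-\gamma k/2}$.

Thus

$$
\mathbb P\big[\,|\mathscr C_{\max}|<\gamma n/24\,\big]=\mathbb P\big[\,|\mathscr C_{\max}|<k\,\big]\le8ne^{-\gamma k/2}\le8ne^{-\gamma^2n/48}.
$$

This proves (3), and completes the proof of Theorem 1 and hence of Theorem A. ∎

**Remark.** Theorem A concerns a fixed level and does not specify how $c$ depends on $h$. As $h\uparrow0$, our value $c=\gamma/24$ is of order $\lambda h^2$. For bounded degrees, the separate near-critical result [7, Theorem 1.2] gives a giant of density at least $c(D,\lambda)|h|$, with a polynomial error probability. We do not reprove that result here.

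## References

1. M. Aizenman and D. J. Barsky, *Sharpness of the phase transition in percolation models*, Comm. Math. Phys. 108 (1987).
2. N. Alon, I. Benjamini and A. Stacey, *Percolation on finite graphs and isoperimetric inequalities*, Ann. Probab. 32 (2004).
3. J. Černý, *Giant component for the supercritical level-set percolation of the Gaussian free field on regular expander graphs*, Comm. Pure Appl. Math. 76 (2023).
4. G. Conchon-Kerjan, *Anatomy of a Gaussian giant: supercritical level-sets of the free field on regular graphs*, Electron. J. Probab. 28 (2023).
5. A. Drewitz, A. Prévost and P.-F. Rodriguez, *Critical exponents for a percolation model on transient graphs*, Invent. Math. 232 (2023); arXiv:2101.05801.
6. H. Duminil-Copin, S. Goswami, A. Raoufi, F. Severo and A. Yadin, *Existence of phase transition for percolation using the Gaussian free field*, Duke Math. J. 169 (2020); arXiv:1806.07733.
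7. S. Goswami and D. Pal, *Critical level-set percolation on finite graphs and spectral gap*, arXiv:2601.07802 (2026).
8. S. Goswami and D. Pal, *Supercritical level-set percolation on finite graphs*, arXiv:2611.05299 (2026).
9. M. Krivelevich, E. Lubetzky and B. Sudakov, *Asymptotics in percolation on high-girth expanders*, Random Structures Algorithms 56 (2020).
10. T. Lupu, *From loop clusters and random interlacements to the free field*, Ann. Probab. 44 (2016); arXiv:1402.0298.
11. T. Lupu and W. Werner, *A note on Ising random currents, Ising-FK, loop-soups and the Gaussian free field*, Electron. Commun. Probab. 21 (2016).
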